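\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\bf When Gradient Descent Avoids Strict Saddles:\\
Every Step-Size and Non-Convergent Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
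\maketitle

\begin{abstract}
For a real-analytic cost function and \emph{every} constant step-size, we prove that gradient descent converges to a strict saddle only from a set of initial conditions of measure zero. We then drop the assumption that the iterates converge. For a $C^2$ cost function and a step-size below $1/L$, almost no bounded trajectory has a limit set made of strict saddles, provided that these have constant index, or have nullity at most two, or that the dimension is at most three. The last two bounds are sharp: for a smooth function on $\R^4$, an open set of trajectories approaches a circle of strict saddles at every step-size up to $2/L$. At a large step-size the same can happen for a polynomial.
\end{abstract}

\section{Introduction}

Gradient descent uses no curvature information, so nothing in its definition keeps it away from saddle points. The usual explanation of why it rarely ends at one is dynamical. A saddle with a direction of negative curvature is an unstable fixed point, and unstable fixed points attract a negligible set of initial conditions. Lee, Simchowitz, Jordan and Recht \cite{LSJR} made this precise for isolated saddles, and Panageas and Piliouras \cite{PP} extended it to continua of saddles.

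Formally, the main theorem of \cite{PP} concerns a $C^2$ function $f$ on an open convex set $\cS\subseteq\R^N$ with $\norm{\nabla^2f}\le L$, and a step-size $\alpha<1/L$ for which $g(x)=x-\alpha\nabla f(x)$ maps $\cS$ into itself. It states that the initial conditions whose iterates converge to a strict saddle form a set of measure zero.

Two restrictions remain. The first is on the step-size. Mu\c{s}at and Boumal \cite{MB25} relaxed it to almost every $\alpha$, and Bolte, Le and Pauwels \cite{BLP} to all but finitely many $\alpha$ when $f$ is definable. At the excluded step-sizes $g$ collapses volume, and the standard passage from a local to a global statement breaks down. The second restriction is that all these theorems speak only of trajectories that converge to a point. When critical points are not isolated, a bounded trajectory may instead wander along a continuum of them. This is why \cite[Corollary 12]{PP}, which concludes that gradient descent finds minimizers, assumes that the limit exists. One would like a statement with neither restriction:
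\begin{quote}
$(\star)$ For every step-size, almost no initial condition has a bounded trajectory all of whose limit points are strict saddles.
\end{quote}

We prove several parts of $(\star)$ and disprove the whole. For analytic $f$, convergence to a strict saddle is negligible at every step-size, with no exception. For $C^2$ functions, $(\star)$ holds outside a countable set of step-sizes under a spectral condition on the limit set. This gives $(\star)$ for these step-sizes whenever $N\le3$, and in every dimension when the saddles have constant index or nullity at most two. On the other hand, $(\star)$ fails in $\R^4$ under all the hypotheses of \cite{PP}, so the convergence assumption in their corollary cannot simply be deleted. At a large step-size, $(\star)$ fails even for a polynomial.

\subsection{Related work}

The argument of \cite{LSJR,PP} has been carried over to other first-order methods \cite{LPPSJR}, to vanishing step-sizes \cite{PPW,MB26} and to stochastic recursions \cite{QMMZ}. Schaeffer and McCalla \cite{SM} reached $\alpha<2/L$, assuming that the set where $1/\alpha$ is a Hessian eigenvalue is null and contains no saddle. Center-stable manifolds for non-invertible maps \cite{HPS} are used in \cite{CJR,MB25,BLP}, of which the last two are closest to our work. Both need preimages of null sets under $g$ to be null, and \cite{MB25} shows by a smooth example that some step-sizes must be excluded. Our theorem for analytic functions does without this property.

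Avoidance of whole sets of unstable equilibria has been studied for noisy dynamics, where the noise drives the escape \cite{Ben,MHKC}. In smooth ergodic theory it is known that expansion on a set of positive measure forces positive entropy, for $C^1$ diffeomorphisms with a dominated splitting \cite{CCE} and for $C^\infty$ maps \cite{Bur}. Our Lemma~\ref{lem:local} is an elementary form of this principle for sets of fixed points of a non-invertible $C^1$ map. Lemma~\ref{lem:onedim} is a version of the convergence theorems of Hale and Raugel \cite{HR} and of Brunovsk\'y and Pol\'a\v{c}ik \cite{BP}; we prove the form we need.

Gradient trajectories that spiral towards a circle are classical \cite{Curry,PdM,AMA}. So is the fact that alternating between unstable linear systems can produce a stable one \cite{Lib}; a related example with two linear maps appears in \cite{MB26}. Our counterexamples combine these two ideas, with the spiral doing the switching.

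\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions and the main results. Section~\ref{sec:proofs} proves the positive results. Section~\ref{sec:examples} gives the examples, including the proof of Theorem~\ref{thm:counter}. Section~\ref{sec:conclusion} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation:} $\norm{\cdot}$ is the Euclidean or the spectral norm. A null set is a set of Lebesgue measure zero. We write $Dg$ for the Jacobian of $g$ and $g^k$ for its $k$-th iterate.

Throughout, $\cS\subseteq\R^N$ is open, $f:\cS\to\R$ is $C^2$, $\alpha>0$, and the map
\[
g(x)=x-\alpha\nabla f(x)
\]
satisfies $g(\cS)\subseteq\cS$. The trajectory of $x$ is $x_k=g^k(x)$. The fixed points of $g$ form the critical set $C=\{\nabla f=0\}$.

\begin{definition}\label{def:main}\
\begin{itemize}
\item A point $p\in C$ is a strict saddle if $\nabla^2f(p)$ has a negative eigenvalue.
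\item A trajectory is precompact if it stays in a compact subset of $\cS$. For $\cS=\R^N$ this means bounded. Its limit set $\omega(x)$ is its set of accumulation points.
\item The multipliers $\mu_1(x)\ge\dots\ge\mu_N(x)$ are the absolute values of the eigenvalues of the symmetric matrix $Dg(x)=I-\alpha\nabla^2f(x)$. We put $\mu_{N+1}=0$.
\item The index of $p\in C$ is the number of multipliers greater than $1$, and its nullity is the number equal to $1$. The point is unstable if its index is positive.
\item The step-size $\alpha$ is degenerate if $\{x\in\cS:\det(I-\alpha\nabla^2f(x))=0\}$ has positive measure.
\end{itemize}
\end{definition}

Every strict saddle is unstable. If $\alpha\norm{\nabla^2f(p)}<2$, the index and the nullity are the numbers of negative and of zero eigenvalues of the Hessian. At most countably many step-sizes are degenerate, because each ordered eigenvalue of $\nabla^2f$ has at most countably many level sets of positive measure. If $\norm{\nabla^2f}\le L$, no $\alpha<1/L$ is degenerate.

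\subsection{Main Results}

The first theorem removes every condition on the size of the step and every bound on the Hessian.

\begin{theorem}\label{thm:analytic}{\bf [Analytic, every step-size]}
Let $f$ be real analytic and $\cS$ connected. For every $\alpha>0$ with $g(\cS)\subseteq\cS$, the set of initial conditions from which gradient descent converges to a strict saddle is null. More precisely, for almost every $x$, if $x_k\to p\in\cS$, then all eigenvalues of $\nabla^2f(p)$ lie in $[0,2/\alpha]$.
\end{theorem}

The next two theorems do not assume convergence. They hold under the hypothesis
\begin{center}
(H)\quad either $\alpha$ is not degenerate, or $f$ is real analytic and $\cS$ is connected,
\end{center}
which covers the setting of \cite{PP}. For $1\le j\le N$ consider the open set
\[
U_j=\{x\in\cS:\ \mu_j(x)>\mu_{j+1}(x)\ \text{ and }\ \mu_1(x)\cdots\mu_j(x)>1\}.
\]

\begin{theorem}\label{thm:limit}{\bf [Limit sets]}
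Assume (H). For each $j$, the set of initial conditions $x$ whose trajectory is precompact and satisfies $\omega(x)\subseteq C\cap U_j$ is null.
\end{theorem}

No manifold structure is required of the limit set. Proposition~\ref{prop:converse} gives a near converse to the spectral condition. In terms of index and nullity we obtain the following.

\begin{theorem}\label{thm:nullity}{\bf [Constant index, small nullity, low dimension]}
Assume (H). The initial conditions whose trajectory is precompact and has only unstable critical points (for instance, strict saddles) as limit points form a null set, if we count only those for which at least one of the following holds:
\begin{enumerate}
\item[(i)] all the limit points have the same index;
\item[(ii)] all the limit points have nullity at most $2$;
\item[(iii)] $N\le3$.
\end{enumerate}
\end{theorem}

The bounds in (ii) and (iii) are optimal, and analyticity does not make these conditions superfluous.

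\begin{theorem}\label{thm:counter}{\bf [Attracting circles of strict saddles]}
\begin{enumerate}
\item[(a)] For each $N\ge4$ there are $f\in C^\infty(\R^N)$ and a nonempty open set $\Omega$ with the following properties. The function $f$ and each of its derivatives are bounded, and every critical point of $f$ is a strict saddle. For every $0<\alpha\le2/L$, where $L=\sup\norm{\nabla^2f}$, every trajectory starting in $\Omega$ is bounded, and its limit set is a circle of strict saddles of nullity at most $3$.
\item[(b)] There are a polynomial $f$ on $\R^8$ and a nonempty open set of initial conditions such that, for $\alpha=1/2$, each of their trajectories is bounded and has a circle of strict saddles as its limit set. On these circles $\norm{\nabla^2f}=2/\alpha$.
\end{enumerate}
\end{theorem}

\section{Proving the theorems}\label{sec:proofs}

We first observe that Theorem~\ref{thm:analytic} follows from Theorem~\ref{thm:limit}. If $x_k\to p\in\cS$, then $p\in C$. If $\nabla^2f(p)$ has an eigenvalue outside $[0,2/\alpha]$, then $\mu_1(p)>1$. Hence $\omega(x)=\{p\}\subseteq C\cap U_j$, where $j$ is the number of multipliers equal to $\mu_1(p)$. It remains to prove Theorems~\ref{thm:limit} and~\ref{thm:nullity}.

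\subsection{Proof of Theorem \ref{thm:limit}}

For an open set $V\subseteq\cS$, define the Borel set
\[
Z(V)=\{x:\ g^k(x)\in V\text{ for all }k\ge0\}.
\]
We show that $Z(V)$ is null for suitable $V$, and then that its preimages are null.

The first step replaces the center-stable manifold theorem. Near fixed points, trajectories move slowly and so can follow few distinct routes. Along each route, volume is expanded at a fixed rate.

\begin{lemma}\label{lem:local}
Every compact set $K\subseteq C\cap U_j$ has an open neighborhood $V$ such that $Z(V)$ is null.
\end{lemma}

\begin{proof}
{\em Cones.} Let $K'\subseteq U_j$ be a compact neighborhood of $K$. For $x\in U_j$, let $P(x)$ be the orthogonal projection onto the span of the eigenvectors of $Dg(x)$ that give the $j$ largest multipliers. It commutes with $Dg(x)$, and it is continuous in $x$ because $\mu_j>\mu_{j+1}$. Choose $\kappa>0$ and $J>1$ such that $\beta=(1+\kappa^2)^{-j/2}$ satisfies $\beta\mu_1\cdots\mu_j\ge J$ on $K'$. Put
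\[
\cK(x)=\{v:\ \norm{v-P(x)v}\le\kappa\norm{P(x)v}\}.
\]
Since $\mu_j>\mu_{j+1}$, the matrix $Dg(x)$ sends each nonzero vector of $\cK(x)$ to a vector satisfying this inequality strictly. By compactness there is $\delta>0$ such that, whenever $x,x'\in K'$ and $\norm{x-x'}\le\delta$, the closed ball $\bar B(x,\delta)$ lies in $\cS$, the range of $P(x)$ lies in $\cK(x')$, and
\begin{equation}\label{eq:cone}
M\bigl(\cK(x)\setminus\{0\}\bigr)\subseteq\cK(x')\setminus\{0\}
\quad\text{for every $M$ in the convex hull of }Dg(\bar B(x,\delta)).
\end{equation}

On a $j$-dimensional subspace contained in $\cK(x)$, the projection $P(x)$ multiplies $j$-dimensional volume by at least $\beta$. As $P(x)Dg(x)=Dg(x)P(x)$ and projections do not increase volume,
\begin{equation}\label{eq:vol}
\text{for $x\in K'$, $Dg(x)$ multiplies volume on any such subspace by at least $J$.}
\end{equation}

{\em Routes.} Fix an integer $m$ with $J^m>3^N$, put $\epsilon=\delta/(\sqrt N+2)$, and let
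\[
V=\{x\in\operatorname{int}K':\ \norm{g(x)-x}<\epsilon/m\},\qquad Z=Z(V).
\]
Then $V$ is an open neighborhood of $K$. Partition $\R^N$ into a grid of half-open cubes of side $\epsilon$. The $n$-route of $x\in Z$ is the list of cubes containing $x_0,x_m,\dots,x_{nm}$. In $m$ steps a point of $Z$ moves by less than $\epsilon$, so at most $3^{Nn}$ routes start in a given cube. Two points $x,y\in Z$ with the same $n$-route satisfy $\norm{x_k-y_k}\le\delta$ for all $k\le nm$.

Fix a cube $Q$ and a point $p\in Z\cap Q$. Let $F$ be the range of $P(p)$, and let $\Pi$ be an affine $j$-plane parallel to $F$. Let $E$ be the set of points of $Z\cap Q\cap\Pi$ with a given $n$-route. Suppose $E\neq\emptyset$, fix $x\in E$, and consider the map $\Phi=P(x_{nm})\circ g^{nm}$ on $\Pi\cap\cS$.

{\em The map $\Phi$ is injective on $E$.} For distinct $y,y'\in E$ we have $y-y'\in F\subseteq\cK(x)$. Moreover $y_{k+1}-y'_{k+1}=M_k(y_k-y_k')$, where $M_k$ is the average of $Dg$ over the segment $[y_k,y_k']\subseteq\bar B(x_k,\delta)$. By \eqref{eq:cone} and induction, $y_{nm}-y'_{nm}$ is a nonzero vector of $\cK(x_{nm})$. Its projection by $P(x_{nm})$ is therefore nonzero.

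{\em The map $\Phi$ expands volume on $E$.} Let $y\in E$ and $k\le nm$. Apply \eqref{eq:cone} with the matrices $Dg(y_0),Dg(y_1),\dots$, once along the trajectory of $y$ and once along that of $x$. This shows that $Dg^k(y)F$ is a $j$-dimensional subspace contained in both $\cK(y_k)$ and $\cK(x_k)$. By \eqref{eq:vol}, the Jacobian determinant of $\Phi$ at $y$ is at least $\beta J^{nm}$ in absolute value.

The set $\Phi(E)$ lies in a $j$-dimensional ball of radius $\delta$. The area formula gives $\vol_j(E)\le\beta^{-1}J^{-nm}(2\delta)^j$. Summing over routes,
\[
\vol_j(Z\cap Q\cap\Pi)\le\beta^{-1}(2\delta)^j\,(3^N/J^m)^n\longrightarrow0\qquad(n\to\infty).
\]
By Fubini's theorem $Z\cap Q$ is null, and there are countably many cubes.
\end{proof}

At a degenerate step-size, the preimage of a null set may be all of $\cS$. We will use instead that the rank of the iterates stabilizes.

\begin{lemma}\label{lem:rank}
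Under (H) there are integers $k\ge1$ and $r\ge0$ such that $\rank Dg^k\le r$ everywhere and, for each $n\ge k$, $\rank Dg^n=r$ almost everywhere.
\end{lemma}

\begin{proof}
If $\alpha$ is not degenerate, then $g$ is a local diffeomorphism off a relatively closed null set, so preimages of null sets are null. By the chain rule we may take $k=1$ and $r=N$.

In the analytic case, let $r_n$ be the maximal rank of $Dg^n$ on $\cS$. A nonzero analytic function on a connected open set vanishes only on a null set. Applying this to a minor of $Dg^n$ gives $\rank Dg^n=r_n$ almost everywhere. The integers $r_n$ do not increase, so they equal a constant $r$ from some $k$ on.
\end{proof}

The next lemma exploits the fact that $Z(V)$ is locally a union of fibers of $g^k$. Once the rank has stabilized, the directions lost by $g^m$ are directions along these fibers, and losing them does no harm.

\begin{lemma}\label{lem:global}
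Assume (H). If $V\subseteq\cS$ is open and $Z=Z(V)$ is null, then $g^{-m}(Z)$ is null for every $m\ge0$.
\end{lemma}

\begin{proof}
Take $k,r$ from Lemma~\ref{lem:rank} and put $G=g^k$. The set $X=\{\rank Dg^{k+m}=r\}$ is open and has full measure in $\cS$. By Lindel\"of's lemma, it suffices to show that each $x\in X\cap g^{-m}(Z)$ has a neighborhood in which $g^{-m}(Z)$ is null.

Let $y=g^m(x)\in Z$. The chain rule gives $\rank DG(y)\ge r$, so $DG$ has rank exactly $r$ near $y$. By the constant rank theorem, $y$ has an open neighborhood $O$ such that $\Sigma=G(O)$ is an $r$-dimensional embedded $C^1$ submanifold and $G:O\to\Sigma$ is a surjective submersion. We may choose $O$ inside the open set $\bigcap_{i<k}g^{-i}(V)$, which contains $y$. Then
\[
O\cap G^{-1}(Z\cap\Sigma)=O\cap Z ,
\]
and this set is null. In suitable charts a submersion is a coordinate projection. So Fubini's theorem shows that $Z\cap\Sigma$ has $r$-dimensional measure zero in $\Sigma$. (For $r=0$ this means that it is empty.)

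On the open neighborhood $O'=X\cap g^{-m}(O)$ of $x$, the map $G\circ g^m$ takes values in $\Sigma$ and has rank $r$. Thus it too is a submersion into $\Sigma$, and the preimage of $Z\cap\Sigma$ under it is null. This preimage contains $O'\cap g^{-m}(Z)$, because $G(Z)\subseteq Z$.
\end{proof}

To finish, choose compact sets $K_1,K_2,\ldots\subseteq C\cap U_j$ such that every compact subset of $C\cap U_j$ lies in one of them. This is possible because $C\cap U_j$ is relatively closed in the open set $U_j$. Let $V_l$ be the neighborhood of $K_l$ given by Lemma~\ref{lem:local}. A precompact trajectory has a compact limit set and satisfies $\dist(x_k,\omega(x))\to0$. If $\omega(x)\subseteq C\cap U_j$, the trajectory therefore eventually stays in some $V_l$. So $x$ belongs to $\bigcup_{l,m}g^{-m}(Z(V_l))$, which is null by Lemma~\ref{lem:global}. \qed

\begin{remark}
Lemmas~\ref{lem:rank} and~\ref{lem:global} apply to any analytic self-map of a connected open set. By the center-stable manifold theorem for non-invertible maps (\cite[Theorem 5.1]{HPS}; see also \cite{MB25,BLP}), a fixed point whose Jacobian has spectral radius greater than $1$ has a neighborhood $V$ with $Z(V)$ null. Cover these fixed points by countably many such neighborhoods, as in \cite{PP}. It follows that \emph{every} analytic self-map converges to them only from a null set. For analytic $f$ this includes momentum methods with constant parameters and periodic step-size schedules.
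\end{remark}

\subsection{Proof of Theorem \ref{thm:nullity}}

We first show that a trajectory needs two neutral directions in order to wander.

\begin{lemma}\label{lem:onedim}
Suppose that the trajectory of $x$ is precompact and $\omega=\omega(x)\subseteq C$. Then $\omega$ is connected. If it contains a point $p$ of nullity at most $1$, then $\omega=\{p\}$.
\end{lemma}

\begin{proof}
Since $\dist(x_k,\omega)\to0$, the gradients $v_k=\nabla f(x_k)$ tend to $0$. So do the steps $x_{k+1}-x_k$, and hence $\omega$ is connected.

Suppose $\omega\ne\{p\}$. Then $p$ is not isolated in $C$, so $H=\nabla^2f(p)$ is singular. Its kernel is spanned by a unit vector $e$, and all the other multipliers differ from $1$. By the implicit function theorem, the critical points near $p$ lie on a $C^1$ curve $\gamma(t)\in p+te+e^\perp$ with $\gamma(0)=p$. The set $\omega$ contains $\gamma([0,\tau])$ or $\gamma([-\tau,0])$ for some $\tau>0$. Otherwise there would be arbitrarily small $t_-<0<t_+$ with $\gamma(t_\pm)\notin\omega$, and the part of $\omega$ between them would be open and closed in $\omega$.

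Nullity is upper semicontinuous, so we may move $p$ slightly and assume that it is an interior point of a $C^1$ arc of critical points. This arc is tangent at $p$ to the kernel of the Hessian; we keep the notation $H$ and $e$. Each $y$ near $p$ can be written as $q+d$, with $q$ on the arc and $d\perp e$. Then $\nabla f(y)=Hd+o(\norm d)$ as $y\to p$. Since $H$ maps $e^\perp$ bijectively to itself,
\begin{equation}\label{eq:normal}
\langle e,\nabla f(y)\rangle=o(\norm{\nabla f(y)})\qquad(y\to p).
\end{equation}

Let $s_k$ and $u_k$ be the norms of the components of $v_k$ along the eigenspaces of $Dg(p)$ with multipliers less than $1$ and greater than $1$, respectively. Choose $\sigma>0$ such that these multipliers differ from $1$ by at least $\sigma$. We have $v_{k+1}=Dg(p)v_k+o(\norm{v_k})$, where the error is relative to $x_k$ being close to $p$. Together with \eqref{eq:normal}, this gives a ball $B=B(p,\rho)$, whose closure does not contain $\omega$, such that for $x_k\in B$
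\[
(u_{k+1}-s_{k+1})-(u_k-s_k)\ \ge\ \sigma(u_k+s_k)-\tfrac\sigma4\norm{v_k}\ \ge\ \tfrac\sigma2\norm{v_k}.
\]
If $x_a,\dots,x_{b-1}\in B$, summation yields
\[
\norm{x_b-x_a}\le\alpha\sum_{k=a}^{b-1}\norm{v_k}\le\frac{2\alpha}{\sigma}\bigl(\norm{v_a}+\norm{v_b}\bigr).
\]
Take $a$ large with $\norm{x_a-p}<\rho/2$, and let $b$ be the next exit time from $B$. The left side exceeds $\rho/2$ and the right side tends to $0$, a contradiction.
\end{proof}

In case (i), let $j\ge1$ be the common index. Then $\mu_j>1\ge\mu_{j+1}$ on $\omega(x)$, so $\omega(x)\subseteq C\cap U_j$ and Theorem~\ref{thm:limit} applies.

In case (ii), Lemma~\ref{lem:onedim} shows that either $\omega(x)$ is a point or the nullity equals $2$ throughout $\omega(x)$. The number of multipliers above $1$ and the number below $1$ are both lower semicontinuous. When their sum is constant, both are locally constant. As $\omega(x)$ is connected, we are in case (i).

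Finally, an unstable point has nullity at most $N-1$, so (iii) implies (ii). \qed

\medskip
We can now conclude that gradient descent finds minimizers without assuming that it converges.

\begin{corollary}\label{cor:min}
Let $\cS$ be convex, $\norm{\nabla^2f}\le L$ on $\cS$, and $\alpha<2/L$. Suppose that each critical point is a local minimizer or a strict saddle, and that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is real analytic;
\item[(b)] $\alpha$ is not degenerate, and all strict saddles have nullity at most $2$;
\item[(c)] $\alpha$ is not degenerate, and the index is locally constant on the set of strict saddles.
\end{enumerate}
Then, for almost every initial condition with a precompact trajectory, every limit point is a local minimizer.
\end{corollary}

\begin{proof}
We have $f(g(x))\le f(x)-\alpha(1-\alpha L/2)\norm{\nabla f(x)}^2$. Hence, for a precompact trajectory, $\omega(x)\subseteq C$ and $f$ is constant on $\omega(x)$.

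In case (a), this descent inequality and the \L{}ojasiewicz inequality imply that a trajectory with a limit point in $\cS$ converges to that point \cite{AMA}. Theorem~\ref{thm:analytic} then applies.

In the other cases, note that the strict saddles form a relatively open subset of $\omega(x)$. So do the local minimizers, since $f$ is constant on $\omega(x)$. By connectedness, only one of the two types occurs. Theorem~\ref{thm:nullity} excludes the first type for almost every $x$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Examples for degenerate step-sizes}

Let $f(t,y_1,y_2)=\frac12(y_1^2+y_2^2-t^2)-t^2y_1-t^3y_2$ and $\alpha=1$. Then
\[
g(t,y_1,y_2)=(2t+2ty_1+3t^2y_2,\ t^2,\ t^3).
\]
A single step sends all of $\R^3$ into the surface $y_1^3=y_2^2$, which passes through the strict saddle at the origin. This step-size is excluded in \cite{SM,MB25,BLP} and covered by Theorem~\ref{thm:analytic}.

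For smooth functions, any countable set of step-sizes $\alpha_1,\alpha_2,\dots$ can be bad. Following the idea of the example in \cite{MB25}, take $f\in C^\infty(\R)$ equal to $-x^2/2$ near $0$ and to $x^2/(2\alpha_i)$ on $[2i,2i+1]$. With step-size $\alpha_i$, this interval is mapped to the strict saddle $0$.

\subsection{Example for an attracting circle of strict saddles}\label{sec:circle}

Identify $\R^2$ with $\mathbb C$ and write $w=w_1+\ii w_2=re^{\ii\theta}$. A superscript $+$ denotes the value of a quantity after one step. Given smooth real functions $a_1,\dots,a_m$ near the unit circle, put
\[
W(w,z)=\frac12\sum_{i=1}^ma_i(w)z_i^2 .
\]
If $z$ enters the cost only through $W$, then $z_i^+=(1-\alpha a_i(w))z_i$.

Let $A$ be a bounded set of step-sizes. We call $(a_i)$ \emph{contracting on average} for $A$ if there are smooth functions $\ell_i$ near the unit circle, with positive means $\bar\ell_i$ over the circle, such that $|1-\alpha a_i|\le e^{-\alpha\ell_i}$ there for all $\alpha\in A$. The basic example is
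\begin{equation}\label{eq:a}
a_1(w)=w_1^2+w_1-\tfrac14,\qquad a_2(w)=w_1^2-w_1-\tfrac14,\qquad A=(0,\tfrac12].
\end{equation}
Here $a_i<2$ near the circle, so we can take $\ell_i=a_i$, with mean $1/4$. Yet
\[
\min(a_1,a_2)=w_1^2-|w_1|-\tfrac14<0\qquad\text{for }|w_1|\le\tfrac65 .
\]
Thus at each point of the circle some direction is unstable, while each direction contracts over a full turn.

Fix a family that is contracting on average, and choose $2\pi$-periodic functions $b_i\ge1$ with $b_i'(\theta)=\ell_i(e^{\ii\theta})-\bar\ell_i$. The next lemma keeps $z$ small as long as $w$ rotates at a slowly varying speed, close to $\alpha/T$.

\begin{lemma}\label{lem:clock}
There is $\eta\in(0,1/2)$ with the following property. Suppose that $\alpha\in A$ and
\begin{equation}\label{eq:clock}
|r-1|\le\eta,\qquad T\ge1/\eta,\qquad|T(\theta^+-\theta)-\alpha|\le\eta\alpha,\qquad T^+-T\le\eta\alpha .
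\end{equation}
Then $|z_i|<e^{-Tb_i(\theta)}$ implies $|z_i^+|<e^{-T^+b_i(\theta^+)}$.
\end{lemma}

\begin{proof}
We have $\theta^+-\theta=O(\eta)$. By the mean value theorem,
\[
T^+b_i(\theta^+)-Tb_i(\theta)=(T^+-T)b_i(\theta^+)+T\bigl(b_i(\theta^+)-b_i(\theta)\bigr)\le\alpha\bigl(\ell_i(w)-\bar\ell_i+O(\eta)\bigr).
\]
For small $\eta$ this is at most $\alpha\ell_i(w)$, whereas $|z_i^+|\le e^{-\alpha\ell_i(w)}|z_i|$.
\end{proof}

The rotation comes from a spiral valley. Put $c=\eta/4$, and for $r>1$ put $u=1/(r-1)$ and $\phi=\theta-u$. Define
\[
h(w)=e^{-cu-\cos\phi}\quad(r>1),\qquad h(w)=0\quad(r\le1).
\]
For $r>1$, each derivative of $h$ is $h$ times a polynomial in $u$, $1/r$ and sines and cosines of $\theta$ and $\phi$. Hence $h$ is smooth, it is flat on the unit circle, and each of its derivatives is bounded. Moreover
\begin{equation}\label{eq:gradh}
\partial_rh=u^2h\,(c+\sin\phi),\qquad\partial_\theta h=h\sin\phi\qquad(r>1),
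\end{equation}
so $h$ has no critical point with $r>1$.

\begin{lemma}\label{lem:spiral}
Suppose that $f=h+W$ near the circle $\Gamma=\{|w|=1,\ z=0\}$. There is a nonempty open set $\Omega$ such that, for every $\alpha\in A$, each trajectory starting in $\Omega$ is bounded and has limit set $\Gamma$.
\end{lemma}

\begin{proof}
Let $\phi^*=-\arcsin c$ and $T(\theta)=c^{-1}\exp\bigl(c(\theta-\phi^*)+\cos\phi^*\bigr)$. For a real lift $\theta$ of the angle, the quantity
\[
-Th\sin\phi=-c^{-1}\sin\phi\;e^{c(\phi-\phi^*)+\cos\phi^*-\cos\phi}
\]
depends only on $\phi$ and equals $1$ at $\phi^*$. Choose $\delta\in(0,1/2)$ such that it is within $\eta/2$ of $1$ for $|\phi-\phi^*|<\delta$. Let $\Omega$ be the set of points with $r>1$ whose angle has a lift $\theta$, necessarily unique, such that
\[
\theta>\theta_0,\qquad|\phi-\phi^*|<\delta,\qquad|z_i|<e^{-T(\theta)b_i(\theta)}\quad(1\le i\le m).
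\]
This set is open and nonempty. We take $\theta_0$ large, so that $u$ is large on $\Omega$ and $\Omega$ lies close to $\Gamma$. The constants below do not depend on $\theta_0$ or on $\alpha\in A$.

On $\Omega$, $T$ is comparable to $1/h$, so $\nabla_wW=O(e^{-2T})=O(h^2)$. By \eqref{eq:gradh}, the step in $w$ has length $O(\alpha u^2h)$, which is much smaller than $r-1=1/u$. In polar coordinates,
\[
r^+-r=-\alpha u^2h(c+\sin\phi)+O(\alpha u^4h^2),\qquad
\theta^+-\theta=-\alpha r^{-2}h\sin\phi+O(\alpha u^4h^2).
\]
It follows that $u^+-u=\alpha u^4h(c+\sin\phi)+O(\alpha u^7h^2)$, and hence
\[
\phi^+-\phi=-\alpha u^4h\,(c+\sin\phi)+O(\alpha h).
\]

For large $\theta_0$ we have $|\phi^+-\phi|<\delta/2$. If $|\phi-\phi^*|\ge\delta/2$, then $c+\sin\phi$ is bounded away from zero and has the sign of $\phi-\phi^*$, so $\phi$ moves towards $\phi^*$. In all cases, therefore, $|\phi^+-\phi^*|<\delta$.

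The formula for $\theta^+-\theta$ and the choice of $\delta$ give $|T(\theta^+-\theta)-\alpha|\le\eta\alpha$. In particular $\theta^+>\theta$, and $T^+=T(\theta^+)$ satisfies
\[
T^+-T\le2cT(\theta^+-\theta)\le4c\alpha=\eta\alpha .
\]
So \eqref{eq:clock} holds, and Lemma~\ref{lem:clock} shows that $g(\Omega)\subseteq\Omega$.

Along a trajectory in $\Omega$, the increment $\theta_{k+1}-\theta_k$ is comparable to $\alpha/T(\theta_k)$. Hence $\theta_k\to\infty$ and the increments tend to $0$. Consequently $r_k\to1$, $z\to0$, and the limit set is all of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Choose a smooth function $q$ equal to $t^2+t-\frac14$ on $[-2,2]$, positive outside this interval, and constant for large $|t|$. Its two zeros are simple. Choose a smooth function $\psi$ equal to $t^2/2$ on $[-1,1]$, with $\psi'(t)\ne0$ for $t\neq0$, such that $\psi$ and each of its derivatives are bounded. Define
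\[
f(w,z)=h(w)+q(w_1)\psi(z_1)+q(-w_1)\psi(z_2)+\sum_{i=3}^{N-2}\psi(z_i).
\]
Near $\Gamma$ this is $h+W$, with $a_1,a_2$ as in \eqref{eq:a} and $a_i=1$ for $i\ge3$. Lemma~\ref{lem:spiral} applies with $A=(0,1/2]$. This range contains $(0,2/L]$, since $L\ge q(2)>4$. On $\Gamma$ the Hessian has eigenvalues $0,0,a_1,a_2,1,\dots,1$. The functions $a_1$ and $a_2$ have no common zero, so the nullity is at most $3$.

Now consider any critical point of $f$. If $z_1\ne0$, then $q(w_1)=0$. So $\partial^2_{z_1z_1}f=0$, while $\partial^2_{w_1z_1}f=q'(w_1)\psi'(z_1)\ne0$, and the Hessian is indefinite. The case $z_2\ne0$ is the same. If $z_1=z_2=0$, then $\nabla h(w)=0$, so $|w|\le1$. The Hessian then has the diagonal entry $\min(a_1,a_2)<0$. Thus every critical point is a strict saddle.
\end{proof}

Replacing $f(x)$ by $R^2f(x^*+x/R)$, with $x^*\in\Omega$ and $R$ large, keeps $L$ and makes the open set contain any given ball. So for any fixed law of the initial condition, the probability of approaching the saddles can be made arbitrarily close to $1$.

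\subsection{Example for the spectral condition}

The same construction realizes paths of spectra that violate the condition of Theorem~\ref{thm:limit}. We leave aside the borderline value $\mu_1\cdots\mu_j=1$, and we add the two neutral directions that Lemma~\ref{lem:onedim} requires.

\begin{proposition}\label{prop:converse}
Fix $\alpha>0$ and a smooth path $\lambda:[0,1]\to(-\infty,1/\alpha)^m$. Let $\mu_1(t)\ge\dots\ge\mu_m(t)$ be the numbers $1-\alpha\lambda_i(t)$, and put $\mu_{m+1}=0$. Suppose that for each $j\le m$ there is a $t$ at which $\mu_j=\mu_{j+1}$ or $\mu_1\cdots\mu_j<1$. Then there is $f\in C^\infty(\R^{m+2})$ for which an open set of bounded trajectories has a circle of critical points as limit set, and the Hessian spectra on this circle are exactly $(0,0,\lambda(t))$, $t\in[0,1]$.
\end{proposition}

\begin{proof}
Let $j$ be the least index with $\mu_j>\mu_{j+1}$ on all of $[0,1]$, and choose $t_*$ at which $\mu_1\cdots\mu_j<1$. Because of the gap, we may number the coordinates so that $\lambda_1,\dots,\lambda_j$ are the $j$ smallest for every $t$.

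Let $\Lambda$ be the union of the images of $\lambda([0,1])$ under all permutations of the first $j$ coordinates. It is also the union of the permuted copies of the continuous path obtained by sorting these coordinates. Copies that differ by an adjacent transposition meet, since each of the first $j-1$ gaps closes somewhere. Hence $\Lambda$ is a connected finite union of smooth curves. It is therefore the image of a smooth loop $a(\theta)$, obtained by following subarcs with parametrizations that are flat at their endpoints.

Reparametrize the loop so that it rests for a fraction $1-\epsilon$ of the time at the permuted copies of $\lambda(t_*)$, for equally long at each. Put $\ell_i=-\alpha^{-1}\log(1-\alpha a_i)$. For $i\le j$, the mean of $\ell_i$ is $-(j\alpha)^{-1}\log(\mu_1\cdots\mu_j)(t_*)+O(\epsilon)$. For $i>j$, it is at least $-\alpha^{-1}\log\mu_j(t_*)-O(\epsilon)$. Both are positive for small $\epsilon$. Extend the $a_i$ smoothly from the circle to the plane, and apply Lemma~\ref{lem:spiral} to $f=h+W$ with $A=\{\alpha\}$.
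\end{proof}

Here $Dg$ is invertible near the circle, so the failure is not caused by any collapse of volume.

\subsection{Example for a polynomial with a large step-size}

An analytic function has no flat spiral valley. We drive the rotation instead with a variable $\zeta$ that changes sign at each step, and on which the higher-order terms act as gradient \emph{ascent}.

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
For $(w,\xi,\zeta,z)\in\mathbb C^3\times\R^2=\R^8$, with $W$ given by \eqref{eq:a}, let
\[
f=2|\zeta|^2+2\re\bigl(\bar w\,\bar\xi^{\,4}\zeta^4\bigr)+\tfrac16\bigl(|\xi|^{12}-|\zeta|^{12}\bigr)+W(w,z),\qquad\alpha=\tfrac12 .
\]
Put
\[
s=|\xi|^2,\qquad t=|\zeta|^2,\qquad E=s+t,\qquad Y=\bar w\,\bar\xi^{\,4}\zeta^4,\qquad\chi=-\frac{16\im Y}{E^4},\qquad T=\frac{8}{E^{4}} .
\]
Since $|Y|=rs^2t^2$, we have $|\chi|\le r$. For small $\delta$ and much smaller $\epsilon$, consider the region
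\[
D=\bigl\{|r-1|<2\delta,\quad\chi>1-2\delta,\quad0<E<\epsilon,\quad|z_i|<e^{-Tb_i(\theta)}\ (i=1,2)\bigr\}.
\]
All constants below are independent of $\delta$ and $\epsilon$. On $D$ we have $s,t>0$ and $\nabla_wW=O(e^{-2T})=O(E^8)$. One step of gradient descent reads
\[
w^+=w\Bigl(1-\frac Y{r^2}+O(E^8)\Bigr),\qquad
\xi^+=\xi\Bigl(1-\frac{4Y}s-s^5\Bigr),\qquad
\zeta^+=-\zeta\Bigl(1+\frac{4\bar Y}t-t^5\Bigr).
\]
Using $Y/s=O(E^3)$ and $Y/t=O(E^3)$, we obtain
\begin{align*}
s^+&=s-8\re Y-2s^6+O(E^7),& t^+&=t+8\re Y-2t^6+O(E^7),\\
(r^+)^2&=r^2-2\re Y+O(E^8),&\theta^+&=\theta+\frac{\chi E^4}{16r^2}+O(E^8),
\end{align*}
and
\[
Y^+=Y(1-4s^5-4t^5)+|Y|^2\Bigl(\frac{16}t-\frac{16}s-\frac1{r^2}\Bigr)+O(E^{10}).
\]

We draw three conclusions. First, $E^+=E-2(s^6+t^6)+O(E^7)$ and $E^6/32\le s^6+t^6\le E^6$, so
\begin{equation}\label{eq:E}
E^6/20\le E-E^+\le3E^6 .
\end{equation}
Second, $I=r^2-s/4$ satisfies $I^+-I=O(E^6)$. Third, the middle term in $Y^+$ is real, so
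\begin{align*}
\chi^+&=\chi\Bigl(1-4(s^5+t^5)+\frac{8(s^6+t^6)}E\Bigr)+O(E^6)\\
&=\chi\Bigl(1+\frac{4(s-t)(s^5-t^5)}E\Bigr)+O(E^6)\ \ge\ \chi-O(E^6).
\end{align*}

By \eqref{eq:E}, we have $\sum_kE_k^6\le20\epsilon$ over any stretch of trajectory in $D$. Over such a stretch, including the step that follows it, $r$ changes by $O(\epsilon)$ and $\chi$ decreases by at most $O(\epsilon)$. Furthermore,
\[
T(\theta^+-\theta)=\tfrac12+O(\delta+\epsilon),\qquad T^+-T=O(E).
\]
So \eqref{eq:clock} holds, and Lemma~\ref{lem:clock} preserves the bounds on $z$. By induction, a trajectory that starts in $D$ with $|r-1|<\delta$ and $\chi>1-\delta$ stays in $D$ forever. These initial conditions form an open set. It is nonempty, because $\chi=1$ when $r=1$, $s=t$ and $\arg Y=-\pi/2$.

Along such a trajectory, \eqref{eq:E} shows that $E_k\to0$ and that $E_k^{-5}$ has bounded increments. Hence $\sum_kE_k^4=\infty$, and $\theta_k\to\infty$ with increments tending to $0$. Also $z\to0$. Since $I_k$ converges, $r_k$ tends to some $\rho$ with $|\rho-1|\le2\delta$. The limit set is therefore the circle $\{|w|=\rho,\ \xi=\zeta=0,\ z=0\}$. Its points are critical, with Hessian eigenvalues $0,0,0,0,4,4,a_1(w),a_2(w)$. For small $\delta$ we have $\min(a_1,a_2)<0$ and $|a_i|<4=2/\alpha$ there.
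\end{proof}

\section{Conclusion}\label{sec:conclusion}

For analytic cost functions, no step-size lets gradient descent converge to strict saddles with positive probability. Without convergence, the answer depends on how the Hessian varies along the limit set. A spectral gap with volume expansion excludes the saddles, but an unstable direction at each point does not, and the first counterexamples occur in dimension four and at nullity three.

Three questions remain open. Our polynomial example uses a single step-size, and we do not know whether an analytic function can violate $(\star)$ for uncountably many step-sizes. We have not decided the borderline case in which $\mu_1\cdots\mu_j$ touches $1$ on the limit set. Finally, Theorems~\ref{thm:limit} and~\ref{thm:nullity} say nothing about unbounded trajectories that return infinitely often to a neighborhood of a saddle.

\end{document}
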